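\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{fact}{Fact}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{The Tur\'an number of the quadrilateral and\\ Ramsey numbers of quadrilaterals versus stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(N,C_4)$ be the largest number of edges in a $C_4$-free graph of order $N$.
We prove that
\[
\ex(q^2+q+1-s,C_4)=\tfrac12q(q+1)^2-sq+O(q^{3/2})
\]
for every prime power $q$ and $0\le s\le q/2$. This reduces the error term $O(N^{31/32})$ of Yang and Yu (2026) to $O(N^{3/4})$, and the exponent $3/4$ is best possible.
Together with a packing of $C_4$-free graphs, our bound yields infinitely many exact values of the Ramsey number $r_k(n)=r(C_4,\dots,C_4,K_{1,n})$ of $k$ quadrilaterals versus a star, for every $k$.
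For instance, $r_k((q+1)(q-k))=q^2+q$ if $q$ is a large power of $2$ and $k\le q^{1/10}$. Hence the upper bound of Zhang, Chen and Cheng (2019) is attained for any number of colors.
\end{abstract}

\section{Introduction}

The {\it Tur\'an number} $\ex(N,C_4)$ is the maximum number of edges in a graph of order $N$ without a quadrilateral $C_4$. The {\it Ramsey number}
\[
r_k(n)=r(\underbrace{C_4,\dots,C_4}_{k},K_{1,n})
\]
is the least $N$ for which every coloring of the edges of $K_N$ with $k+1$ colors has a $C_4$ in one of the first $k$ colors or a star $K_{1,n}$ in the last one.

The polarity graph $ER_q$ of Erd\H{o}s, R\'enyi and S\'os \cite{ERS} and Brown \cite{Br} shows that $\ex(q^2+q+1,C_4)\ge\frac12q(q+1)^2$ for prime powers $q$, and F\"uredi \cite{Fu} proved that equality holds for $q>13$. Deleting $s\le q+1$ vertices of degree $q$ from $ER_q$ gives
\begin{equation}\label{delete}
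\ex(q^2+q+1-s,C_4)\ge \tfrac12q(q+1)^2-sq .
\end{equation}
Firke, Kosek, Nash and Williford \cite{FKNW} obtained the matching upper bound for $s=1$ and even $q$. Ma and Yang \cite{MY} proved the upper bound $\frac12q(q+1)^2-0.92sq$ for large $s\le 0.01q$. Recently, Yang and Yu \cite{YY} found upper bounds which determine $\ex(N,C_4)$ up to an error $O(N^{31/32})$ when $N=q^2+q+1-s$, $q$ is a prime power and $0\le s\le q/2$.

On the Ramsey side, Parsons \cite{P75} showed that $r_1(q^2)=q^2+q+1$ and $r_1(q^2+1)=q^2+q+2$ for prime powers $q$. More values of $r_1(n)$ can be found in \cite{P76,ZCC17}. For general $k$, Zhang, Chen and Cheng \cite{ZCC19} proved that
\begin{equation}\label{zcc}
r_k(n)\le n+\left\lceil k\sqrt{n+(k^2+2k-3)/4}\,\right\rceil+\frac{k(k+1)}2,
\end{equation}
and they determined $r_2(q^2-q)$ for prime powers $q$. Lower bounds for general $k$ were given in \cite{ZCC22}. As far as we know, the following problem has not been solved for any $k\ge3$.

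\begin{problem}\label{prob}
Determine $r_k(n)$ for infinitely many $n$. Is \eqref{zcc} attained infinitely often?
\end{problem}

We find the optimal exponent of the error in \eqref{delete} over the range $s\le q/2$, and we solve Problem \ref{prob} for every $k$. Our first result is an upper bound in which $q$ need not be a prime power.

\begin{theorem}\label{turan}
There is an absolute constant $C$ such that for all integers $q\ge2$ and $0\le s\le q$, and for $N=q^2+q+1-s$,
\[
\ex(N,C_4)\le \tfrac12(q+1)N-\tfrac12\,q\min\{s,q/2\}+Cq^{3/2}.
\]
\end{theorem}

\begin{corollary}\label{cor-turan}
If $q$ is a prime power and $0\le s\le q/2$, then
\[
\ex(q^2+q+1-s,C_4)=\tfrac12q(q+1)^2-sq+O(q^{3/2}).
\]
If moreover $q$ is a large square and $s\ge\varepsilon q$ for a fixed $\varepsilon>0$, then the last term is $\Theta(q^{3/2})$.
\end{corollary}

For the Ramsey numbers we pack $k$ of the graphs of Lazebnik and Woldar \cite{LW}, rearranged so that their vertices of small degree are spread evenly. This gives two families of exact values.

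\begin{theorem}\label{even}
Let $q$ be a sufficiently large power of $2$. If $1\le k\le q^{1/10}$ and $0\le t\le q/k-q^{7/8}$, then
\[
r_k\big((q+1)(q-k)-t\big)=q^2+q-t.
\]
\end{theorem}

\begin{theorem}\label{all}
Let $q$ be a sufficiently large prime power. If $3\le k\le q^{1/10}$, $2\le m\le\lceil k/2\rceil$ and
$(m-1)q/k+q^{7/8}\le t\le mq/k-q^{7/8}$, then
\[
r_k\big((q+1)(q-k)-t\big)=q^2+q+1-t-m.
\]
\end{theorem}

\noindent
{\bf Remark.} For $n=(q+1)(q-k)-t$, the expression under the root in \eqref{zcc} equals $(q-\frac{k-1}2)^2-t-1$. It follows that the value in Theorem \ref{even} is exactly the right-hand side of \eqref{zcc}, while the value in Theorem \ref{all} is smaller than it by about $m/2$.

\begin{corollary}
For every $k\ge1$, equality holds in \eqref{zcc} for infinitely many $n$.
\end{corollary}

For a vertex $v$ of a graph $G$, we denote its neighborhood by $N(v)$ and its degree by $d(v)$. When $q$ is given, the {\it deficiency} of $v$ is $f(v)=q+1-d(v)$, and
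\[
D(G)=\sum_{v\in V(G)}f(v)=(q+1)|V(G)|-2e(G).
\]
The parameters $k,m,s,t$ are integers, and the constants in $O(\cdot)$ are absolute.

Section 2 contains the proofs of Theorem \ref{turan} and Corollary \ref{cor-turan}. The packing is constructed in Section 3, where Theorems \ref{even} and \ref{all} are deduced. Section 4 lists the cases that remain open.

\section{Proof of Theorem \ref{turan}}

In this section $G$ is a $C_4$-free graph on a set $V$ of $N=q^2+q+1-s$ vertices, where $0\le s\le q$, and $D=D(G)$. Theorem \ref{turan} says that
\begin{equation}\label{goal}
D\ge q\min\{s,q/2\}-O(q^{3/2}).
\end{equation}
As in \cite{FKNW,MY}, we count paths of length two from the vertices of large degree in terms of deficiencies. We also estimate, with suitable weights, how many vertices these paths fail to reach.

\begin{fact}\label{reiman}
We have $\sum_v f(v)^2+sN\le(2q+1)D$. In particular $D\ge0$, and $D>0$ if $s\ge1$.
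\end{fact}
{\bf Proof.} Two vertices have at most one common neighbor, so $\sum_v d(v)(d(v)-1)\le N(N-1)$. Now substitute $d(v)=q+1-f(v)$ and $N-1=q^2+q-s$. \hfill$\Box$

\begin{fact}\label{variance}
Let $w:V\to[0,\infty)$, $W=\sum_u w(u)$ and $w^*(x)=\sum_{u\in N(x)}w(u)$. Then
\[
\sum_x\Big(w^*(x)-\frac Wq\Big)^2\le\sum_u d(u)w(u)^2+\frac{2W}{q}\sum_u f(u)w(u).
\]
\end{fact}
{\bf Proof.} Since $G$ is $C_4$-free, $\sum_x w^*(x)^2\le\sum_u d(u)w(u)^2+W^2$. Also $\sum_x w^*(x)=(q+1)W-\sum_u f(u)w(u)$. After expanding the square, the coefficient of $W^2$ is $1-2(q+1)/q+N/q^2$, which is at most $0$ because $N\le q^2+2q$. \hfill$\Box$

\medskip\noindent
{\bf Assumption:} \ $D\le q\min\{s,q/2\}$, since otherwise \eqref{goal} holds.

\medskip
By Fact \ref{reiman} we then have $\sum_v f(v)^2=O(q^3)$. Define
\[
P=\{v:f(v)\le0\},\qquad a=\frac{|P|}q,\qquad p(x)=|N(x)\cap P|,\qquad g(x)=p(x)-a,
\]
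and put $D^-=-\sum_{v\in P}f(v)$ and $D^+=\sum_{v\notin P}f(v)$. Thus $D=D^+-D^-$ and $0\le a\le q+2$. Fact \ref{variance} for the indicator function of $P$ gives
\begin{equation}\label{g2}
\sum_x g(x)^2\le\sum_{v\in P}d(v)\le(q+1)N=O(q^3).
\end{equation}

Let $M$ be the number of ordered pairs $(v,u)$ of distinct vertices such that $v\in P$ and $N(v)\cap N(u)=\emptyset$. For a given $v$, the number of such $u$ is
\[
N-1-\sum_{x\in N(v)}(q-f(x))=-s+qf(v)+\sum_{x\in N(v)}f(x).
\]
Summing over $v\in P$, we get
\begin{equation}\label{M}
M+asq+qD^-=\sum_x f(x)p(x).
\end{equation}

\begin{claim}\label{sizes}
Each of $D^-$, $D^+$ and $|\sum_x g(x)|$ is $O(q^2)$.
\end{claim}
{\bf Proof.} By \eqref{M}, \eqref{g2} and the Cauchy--Schwarz inequality,
\[
qD^-\le aD+\sum_x f(x)g(x)=O(q^3).
\]
Furthermore $D^+=D+D^-$ and $\sum_x g(x)=(q+1)|P|+D^--Na=D^-+a(s-1)$. \hfill$\Box$

\medskip
We split the vertices of positive deficiency into the two sets
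\[
X=\{x: f(x)>\sqrt q \text{ and } g(x)>q/4\},\qquad U=V\setminus(P\cup X).
\]
By \eqref{g2}, $|X|=O(q)$. Let $w_1$ be the indicator function of $X$. Let $w_2(u)=\min\{1,f(u)/\sqrt q\}$ for $u\in U$, and $w_2(u)=0$ otherwise. Set
\[
Y=\sum_u f(u)w_1(u),\qquad Z=\sum_u f(u)w_2(u).
\]
Both weights vanish on $P$, and $w_1+w_2=\min\{1,f/\sqrt q\}$ outside $P$. Hence Claim \ref{sizes} gives
\begin{equation}\label{W}
Y=O(q^2)\qquad\text{and}\qquad\sum_u\big(w_1(u)+w_2(u)\big)\le D^+/\sqrt q=O(q^{3/2}).
\end{equation}

\begin{claim}\label{lowerM}
$M\ge a(Y+Z)-O(q^{5/2}+q^{7/4}\sqrt Z)$.
\end{claim}
{\bf Proof.} For $u\notin P$, the number of vertices of $P$ having no common neighbor with $u$ is
\[
\mu(u)=|P|-\sum_{x\in N(u)}p(x)=a(f(u)-1)-\sum_{x\in N(u)}g(x).
\]
As $w_1+w_2\le1$, we have $M\ge\sum_{u\notin P}(w_1(u)+w_2(u))\mu(u)$. For $w\in\{w_1,w_2\}$, in the notation of Fact \ref{variance},
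\[
\sum_{u\notin P}w(u)\mu(u)=a\sum_u f(u)w(u)-aW-\frac Wq\sum_x g(x)-\sum_x g(x)\Big(w^*(x)-\frac Wq\Big).
\]
The second and third terms on the right are $O(q^{5/2})$ by \eqref{W} and Claim \ref{sizes}.

To bound the last term, note that $d(u)\le q$ outside $P$. For $w=w_1$ we have $W=O(q)$, so the right-hand side in Fact \ref{variance} is $O(q^2)$. For $w=w_2$ we have $qw(u)^2\le\sqrt q f(u)w(u)$ and $W/q=O(\sqrt q)$, so it is $O(\sqrt q\,Z)$. By \eqref{g2} and the Cauchy--Schwarz inequality, the last term is $O(q^{5/2})$ in the first case and $O(q^{7/4}\sqrt Z)$ in the second. \hfill$\Box$

\begin{claim}\label{upperfp}
$\sum_x f(x)p(x)\le aD^++(q-a)Y+qZ/4+O(q^{7/4}\sqrt Z)$.
\end{claim}
{\bf Proof.} The terms with $x\in P$ are at most $0$, so the sum is at most $aD^++\sum_{x\notin P}f(x)g(x)$. If $x\in X$, then $g(x)\le d(x)-a\le q-a$, so $X$ contributes at most $(q-a)Y$. If $x\in U$ and $f(x)>\sqrt q$, then $w_2(x)=1$ and $g(x)\le q/4$, so these vertices contribute at most $qZ/4$. Every other $x\in U$ satisfies $f(x)^2=\sqrt q f(x)w_2(x)$. By \eqref{g2} and the Cauchy--Schwarz inequality, these vertices contribute $O(q^{7/4}\sqrt Z)$. \hfill$\Box$

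\medskip\noindent
{\bf Proof of Theorem \ref{turan}.}
We insert Claims \ref{lowerM} and \ref{upperfp} into \eqref{M} and use $D^+=D+D^-$. Since $cq^{7/4}\sqrt Z\le qZ/4+c^2q^{5/2}$ for every $c$, the result is
\begin{equation}\label{main}
a(sq-D)+(q-a)D^-+(2a-q)Y+(a-q/2)Z\le O(q^{5/2}).
\end{equation}
By our assumption, $sq-D\ge0$ and $q^2/2-D\ge0$.

\medskip
{\bf Case 1} \; $a\ge q/2$.

\medskip
The third and fourth terms in \eqref{main} are nonnegative, and the second is at least $-2D^-=-O(q^2)$. Hence $sq-D=O(q^{3/2})$, which gives \eqref{goal}.

\medskip
{\bf Case 2} \; $a<q/2$.

\medskip
Now $|V\setminus P|>q^2/2$. Every $u\notin P$ has $f(u)\ge1$, and so
$f(u)\ge1+(f(u)-1)(w_1(u)+w_2(u))$. Summing over $u\notin P$ and using \eqref{W}, we obtain
\[
D^-=D^+-D\ge (q^2/2-D)+Y+Z-O(q^{3/2}).
\]
With this, \eqref{main} implies
\[
(q-a)(q^2/2-D)+aY+qZ/2\le O(q^{5/2}).
\]
As $q-a>q/2$, we get $q^2/2-D=O(q^{3/2})$, and \eqref{goal} follows again. \hfill$\Box$

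\medskip\noindent
{\bf Proof of Corollary \ref{cor-turan}.}
The first assertion follows from \eqref{delete} and Theorem \ref{turan}. For the second we delete a small dense subgraph, an idea of Tait and Timmons \cite{TT}. The vertices of $ER_q$ are the points of the projective plane over $\mathbb F_q$, two distinct points being adjacent if their coordinate vectors are orthogonal. So if $q$ is a square, then $ER_q$ contains $ER_{\sqrt q}$, which has between $q$ and $2q$ vertices and at least $q^{3/2}/2$ edges. By averaging, some $s$ of these vertices span at least $s(s-1)/(8\sqrt q)$ edges. All degrees in $ER_q$ are at most $q+1$, so deleting these $s$ vertices leaves at least
\[
\tfrac12q(q+1)^2-s(q+1)+\frac{s(s-1)}{8\sqrt q}
\]
edges. \hfill$\Box$

\section{Proofs of Theorem \ref{even} and Theorem \ref{all}}

The lower bounds in both theorems come from the next lemma.

\begin{lemma}\label{pack}
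Let $q$ be a sufficiently large prime power and $1\le m\le k\le q^{1/10}$, where $m\ge2$ if $q$ is odd. If $1\le s\le \frac mk(q-\frac12q^{7/8})$, then there are $k$ edge-disjoint $C_4$-free graphs on a common set of $q^2+q+1-s$ vertices whose union has minimum degree at least $k(q+1)-m$.
\end{lemma}

We first describe the graphs. We work in the affine plane $\mathbb F_q^2$ and call its vertical lines {\it columns}. Declare $\lfloor q^{7/8}/2\rfloor$ columns to be {\it spare}, and arrange the other $q'$ columns in a cyclic order. Let $\mathcal C_1,\dots,\mathcal C_k$ be consecutive blocks of $s$ columns in this order. Since $s\le q'$ and $ks\le mq'$, every column lies in at most $m$ blocks. Either the blocks are disjoint or $s>q'/k\ge k$, so there are distinct $c_1,\dots,c_k\in\mathbb F_q$ such that the column $x_1=c_i$ belongs to $\mathcal C_i$. The other $s-1$ columns of $\mathcal C_i$ are called {\it $i$-bare}.

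Put $\lambda_i=c_i^2$ if $q$ is even, and $\lambda_i=c_i$ if $q$ is odd. In both cases the $\lambda_i$ are distinct. For a point $x=(x_1,x_2)$, let
\[
\ell_i(x)=\{(y_1,y_2): x_2+y_2=x_1y_1+\lambda_i\}.
\]
The map $\ell_i$ is a bijection from the points to the non-vertical lines, the line $\ell_i(x)$ has slope $x_1$, and $y\in\ell_i(x)$ if and only if $x\in\ell_i(y)$.

Let $H$ be a set of $q-s+1$ new vertices, called {\it hubs}, and let $V=\mathbb F_q^2\cup H$. We define a graph $G_i$ on $V$ as follows. Distinct points $x,y$ are adjacent if $y\in\ell_i(x)$. The hubs are matched with the columns that are not $i$-bare, and each hub is adjacent to all points of its column. On the points these are the graphs of \cite{LW}, and the hubs play the same part as in the subgraphs of polarity graphs used by Parsons \cite{P76}. Two points in different columns have no common hub, two points in one column have disjoint lines, and a column meets a non-vertical line once. Hence $G_i$ is $C_4$-free.

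Let $f_i$ be the deficiency in $G_i$. A hub has $f_i=1$. For a point $x$, the number $f_i(x)$ counts how many of the following hold: its column is $i$-bare; $x\in\ell_i(x)$. The points with $x\in\ell_i(x)$ form the column $x_1=c_i$ if $q$ is even, and a parabola $A_i$ if $q$ is odd. For even $q$ we set $A_i=\emptyset$. Writing $A=A_1\cup\dots\cup A_k$, we obtain the following.

\begin{fact}\label{def}
The sets $A_i$ are disjoint, $|A|\le kq$, and each line contains at most $2k$ points of $A$. Moreover:

1. $f_i(v)\le m$ for every $i$ and every $v\in V$.

2. For a point $x\notin A$, each $f_i(x)$ depends only on the column of $x$. The sum $\sum_i f_i(x)$ is at most $m$, and it is $0$ if the column is spare.

3. For $x\in A_i$, we have $\sum_{j\ne i}f_j(x)\le m$.
\end{fact}

\subsection{Proof of Lemma \ref{pack}}

Only the vertices of $H\cup A$ can have total deficiency above $m$. We will move their deficiencies to spare columns by exchanging vertices, in the spirit of Sauer and Spencer \cite{SS}. An exchange may put an edge into two of the graphs, and further exchanges will repair this.

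During the process every vertex $v$ has a {\it role} $\rho_i(v)\in V$ in each color $i$, where $\rho_i$ is a permutation of $V$, initially the identity. A pair $uv$ {\it has color $i$} if $\rho_i(u)\rho_i(v)$ is an edge of $G_i$ which is switched on. At the start, exactly the edges at the hubs are switched off. Two vertices are {\it neighbors} if their pair has some color, and a pair with more than one color is a {\it conflict}. To {\it swap} $v$ and $w$ in color $i$ is to exchange $\rho_i(v)$ and $\rho_i(w)$. For each $x\ne v,w$, this interchanges the presence of color $i$ on $vx$ and on $wx$, and it changes no other pair.

If $\rho_i(v)$ is a point, let $L_i(v)=\ell_i(\rho_i(v))$. If it is a hub whose edges in $G_i$ are switched on, let $L_i(v)$ be the column of that hub. These are the {\it lines of $v$}.

Some vertices are {\it marked}, initially those of $H\cup A$. Every vertex that is swapped is marked no later than at its swap. So each $\rho_i$ fixes the unmarked vertices and permutes the marked ones. In particular, for an unmarked $x\ne v$, the pair $vx$ has color $i$ exactly when $L_i(v)$ is defined and contains $x$. A line is {\it rich} if it contains at least $\tau=\lceil q^{2/3}\rceil$ marked points.

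We keep a list of {\it tasks} $(v,i)$, each of which is {\it far} or {\it near}. The initial tasks are the pairs $(v,i)$ with $1\le i\le k$ and $v\in H\cup A_i$, and they are far. Between tasks the following will hold.

\begin{itemize}
\item[($*$)] Every conflict has exactly two colors and is of the form $ux$, where $u$ and $x$ are marked, $x$ is a point, and the list contains a task $(x,i)$ created for this conflict, $i$ being one of its colors. If this task is near, then the lines of $u$ in both colors are non-vertical. A point with a task on the list has never been swapped, and it lies in no conflict except the one for which its task was created.
\end{itemize}

There are no conflicts at the start, because the $\lambda_i$ are distinct. We take the tasks off the list in any order and perform them as follows.

\medskip\noindent
{\bf A far task $(v,i)$.} If $v\in H$, first switch on the edges of $G_i$ at $v$. Let $R$ consist of $v$, the marked neighbors of $v$, and the points in which a line of $v$ meets a rich line different from it. Choose an unmarked point $w$ in a spare column such that

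\smallskip
(F1) $w$ has no neighbor in $R$;

(F2) $w$ lies on no rich line;

(F3) no line of $w$ is a line of $v$.

\smallskip\noindent
Swap $v$ and $w$ in color $i$, and mark $w$. For each unmarked point $x$ such that $vx$ or $wx$ is now a conflict, mark $x$ and create the task $(x,i)$. This task is far if $v\in H$ and the conflict is $wx$, and it is near otherwise.

\medskip\noindent
{\bf A near task $(v,i)$.} Let $K$ be the column of $v$. Choose an unmarked point $w\in K$ such that

\smallskip
(N1) if $x$ is a marked neighbor of $v$ and $wx$ has color $j$, then $L_j(x)=K$;

(N2) $w$ lies on no rich line other than $K$;

(N3) no line of $w$ is a line of $v$.

\smallskip\noindent
Swap $v$ and $w$ in color $i$, and mark $w$.

\medskip
The existence of $w$ will be shown in Claim \ref{exist}.

\begin{claim}\label{far}
A far task $(v,i)$ preserves $(*)$. It creates at most $k-1$ conflicts at $v$ and at most $k-1$ at $w$. If it marks a point on a rich line, then this line was a line of $v$ just before the swap.
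\end{claim}
{\bf Proof.} All lines and neighbors refer to the moment just before the swap. By (F1), the pair $vw$ has no color, and no marked vertex $x$ is a neighbor of both $v$ and $w$. For marked $x$, the swap can therefore only move color $i$ from one of the pairs $vx,wx$ to the other, which had no color. This creates no conflict, and it destroys the conflict, if any, for which the task was created. If $v\in H$, the edges just switched on are moved from $v$ to $w$, so the earlier conflicts at $v$ keep their two colors.

Let $x\ne w$ be unmarked. By $(*)$, before the swap $wx$ has at most one color, and $vx$ has at most one color different from $i$. After the swap, $vx$ is a conflict if and only if $x\in L_i(w)\cap L_j(v)$ for some $j\ne i$, and $wx$ is a conflict if and only if $x\in L_j(w)\cap L_i(v)$ for some $j\ne i$. Since $x$ lies on at most one line of $w$, at most one of these happens, and the conflict then has exactly the colors $i$ and $j$. By (F3), each of these intersections has at most one point, which gives the bounds $k-1$. A column occurs among the lines of $v$ and $w$ only as $L_i(v)$ with $v\in H$, and the corresponding new tasks are far. Thus $(*)$ is preserved.

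Finally, $w$ is on no rich line. Any other newly marked point is on a line of $v$ and is a neighbor of $w$. By (F1) it is not in $R$, so it is on no other rich line. \hfill$\Box$

\begin{claim}\label{near}
A near task destroys its conflict and creates no new one. It preserves $(*)$.
\end{claim}
{\bf Proof.} Let $uv$ be the conflict of the task $(v,i)$. The points $v$ and $w$ have never been swapped and lie in one column, so all their lines have the same slope. By (N3) they have no unmarked common neighbor.

Let $x$ be a marked common neighbor, and let $j$ be a color of $wx$. Then $L_j(x)=K$ by (N1), so $vx$ has color $j$ too. By $(*)$, the only conflict at $v$ is $uv$, and the lines of $u$ in its two colors are non-vertical. Hence $x\ne u$, and both $vx$ and $wx$ have the single color $j$. The swap does not affect these two pairs.

For every other vertex $x$, the swap can only move color $i$ to a pair that had no color. For $x=u$ it removes color $i$ from $uv$. \hfill$\Box$

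\begin{claim}\label{sparse}
At every moment there are at most $8k^3q$ marked points and fewer than $\tau$ rich lines, and every line contains at most $3\tau$ marked points.
\end{claim}
{\bf Proof.} There are at most $2kq$ initial tasks. Further far tasks arise only from the at most $kq$ tasks of hubs, at most $k-1$ from each. So there are at most $2k^2q$ far tasks. Each of them marks at most $2k-1$ points and creates at most $2k-2$ near tasks, and a near task marks one point. In total at most $kq+2k^2q(4k-3)\le8k^3q$ points are marked. If there were $\tau$ rich lines, they would cover at least $\tau^2-\binom\tau2>q^{4/3}/2>8k^3q$ marked points, which is impossible.

Fix a line $\ell$. For each color $j$, the equation $L_j(v)=\ell$ determines the role $\rho_j(v)$. No vertex is swapped twice in the same color, so at most two vertices ever hold this role, and each of them has at most $k$ tasks. By Claim \ref{far}, at most $2k^2$ far tasks mark points on $\ell$ after it has become rich. At the moment when $\ell$ becomes rich it has at most $\tau+2k$ marked points. By (N2), a non-vertical line therefore never has more than $\tau+2k+4k^3$ marked points.

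For a column, the same bound holds for the points not marked by near tasks. A near task $(v,i)$ marks one point in the column of $v$, and $v$ was itself marked by a far task. So a column has at most $2(\tau+2k+4k^3)\le3\tau$ marked points. \hfill$\Box$

\begin{claim}\label{exist}
In every task the point $w$ can be chosen as required.
\end{claim}
{\bf Proof.} A neighborhood in $G_j$ consists of points of one line and at most one hub. Since $\rho_j$ permutes the marked vertices, Claim \ref{sparse} shows that $v$ has at most $k(3\tau+1)$ marked neighbors.

In a far task we thus have $|R|\le1+k(3\tau+1)+k\tau\le5k\tau$. Every vertex has at most $k(q+1)$ neighbors. So the number of points that are marked or violate one of (F1)--(F3) is at most
\[
8k^3q+5k^2\tau(q+1)+\tau q+k^2=O(q^{28/15}).
\]
The spare columns contain at least $q^{15/8}/3$ points, and $15/8>28/15$.

In a near task, a line different from $K$ meets $K$ in at most one point. So the number of points of $K$ that are marked or violate one of (N1)--(N3) is at most $3\tau+k^2(3\tau+1)+\tau+k^2=O(q^{13/15})$, which is less than $q$. \hfill$\Box$

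\medskip
Only finitely many tasks are created, so the list eventually becomes empty. All edges are then switched on, and by $(*)$ there is no conflict. Thus the $k$ colors form edge-disjoint copies of $G_1,\dots,G_k$.

The degree of a vertex $v$ in their union is $k(q+1)-\sum_i f_i(\rho_i(v))$, and we use Fact \ref{def} to check that this sum is at most $m$. A point that was never swapped lies outside $A$, so its sum is at most $m$. A near task exchanges two points outside $A$ in the same column, which changes neither sum. In a far task $(v,i)$, the point $w$ lies in a spare column and outside $A$, so its final sum is $f_i(v)\le m$. The vertex $v$ receives deficiency $0$ in color $i$. Hence its final sum is at most $m$ if $v$ is a point, and it is $0$ if $v$ is a hub. This proves Lemma \ref{pack}. \hfill$\Box$

\subsection{Deduction of the two theorems}

We treat Theorem \ref{even} as the case $m=1$. Put
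\[
n=(q+1)(q-k)-t,\qquad N=q^2+q+1-t-m,
\]
so that $N-n=k(q+1)-m+1$. We have to show that $r_k(n)=N$.

For the lower bound, let $s=t+m+1$. Since $t\le mq/k-q^{7/8}$ and $m\le k\le q^{1/10}$, we have $s\le\frac mk(q-\frac12q^{7/8})$. Lemma \ref{pack} gives $k$ edge-disjoint $C_4$-free graphs on $N-1$ vertices whose union has minimum degree at least $k(q+1)-m=N-1-n$. The complement of the union has maximum degree at most $n-1$. Hence $r_k(n)\ge N$.

For the upper bound, suppose that $K_N$ has a coloring in which the first $k$ colors form $C_4$-free graphs $F_1,\dots,F_k$ and the last color contains no $K_{1,n}$. Every vertex then has degree at least $N-n$ in $F_1\cup\dots\cup F_k$, that is,
\begin{equation}\label{sumD}
\sum_{i=1}^k D(F_i)\le(m-1)N.
\end{equation}
Note that $1\le t+m\le q$. If $m=1$, then \eqref{sumD} contradicts Fact \ref{reiman}, and Theorem \ref{even} follows.

Let $2\le m\le\lceil k/2\rceil$. Then $q/2-(m-1)q/k\ge q/(2k)\ge q^{7/8}$, and hence
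\[
\min\{t+m,\,q/2\}\ge(m-1)q/k+q^{7/8}.
\]
Theorem \ref{turan}, in the form \eqref{goal}, gives
\[
\sum_{i=1}^kD(F_i)\ge(m-1)q^2+k\big(q^{15/8}-O(q^{3/2})\big)>(m-1)(q^2+q+1).
\]
This contradicts \eqref{sumD}, and Theorem \ref{all} is proved. \hfill$\Box$

\section{Concluding remarks}

For $k=3$ and a large power $q$ of $2$, Theorems \ref{even} and \ref{all} determine $r_3(q^2-2q-3-t)$ for all but $O(q^{7/8})$ values of $t$ between $0$ and $2q/3$.

Lemma \ref{pack} gives the lower bound of Theorem \ref{all} for every $m$ with $2\le m\le k$. The restriction $m\le\lceil k/2\rceil$ comes only from the term $q/2$ in Theorem \ref{turan}, and we do not know whether $\min\{s,q/2\}$ can be replaced by $s$ there.

For odd $q$, a point of $A_i$ in an $i$-bare column has deficiency $2$, so our construction does not cover $m=1$. We therefore leave the following question open.

\begin{problem}
Does Theorem \ref{even} hold for odd prime powers $q$ when $k\ge2$?
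\end{problem}

\end{document}
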